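\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{The DeMarco--Kahn Conjecture on\\ Maximum Cuts of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum cut of a graph contains at least half of the edges at every vertex.
DeMarco and Kahn conjectured that for $p\gg\log n/n$, w.h.p.\ every maximum cut
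of $G(n,p)$ contains only about half of the edges at every vertex. Hoshen,
Samotij and Zhukovskii proved this for $p\gg\log^2n/n$.

We prove the conjecture, for cuts into any fixed number $r$ of parts, and find
the sharp threshold for each prescribed fraction of the edges at a vertex. For
example, maximum $r$-cuts stop containing all edges at some vertex when
$np=r\log n+O(\sqrt{\log n})$. The same method shows that for constant $p$ the
maximum cuts of $G(n,p)$ agree outside a set whose size is bounded in
probability. This size had been predicted to have order $\sqrt n$.
\end{abstract}

\section{Introduction}

A basic fact in graph theory is that a maximum cut contains at least half of the
edges at every vertex, since otherwise moving that vertex would enlarge the cut.
Nothing more is true in general: a maximum cut of a bipartite graph contains
every edge. In the binomial random graph $G(n,p)$, however, one expects ``at
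least half'' to mean ``about half''.

Questions of this kind come from the random versions of the theorems of Mantel
and Tur\'an. These were initiated by Babai, Simonovits and Spencer~\cite{BSS} and
developed by Brightwell, Panagiotou and Steger~\cite{BPS}, DeMarco and
Kahn~\cite{DK,DK2}, and Hoshen and Samotij~\cite{HS}. Hypergraph versions are due
to Balogh, Butterfield, Hu and Lenz~\cite{BBHL} and to Hoshen~\cite{Hoshen}. A
recurring difficulty is to show that a maximum cut looks locally like a cut fixed
in advance, although there are far too many cuts for a union bound.

\begin{defin*}
An \emph{$r$-cut} of a graph is a partition of its vertex set into $r$ parts, and
a \emph{cut} is a $2$-cut. An $r$-cut \emph{contains} the edges joining different
parts, and its \emph{size} is the number of such edges. Its \emph{deficit} is the
maximum size of an $r$-cut minus its own size. The \emph{distance} between two
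cuts is the least number of vertices that must be moved to turn one into the
other, ignoring the order of the parts. We write \emph{w.h.p.}\ for ``with
probability tending to $1$ as $n\to\infty$''.
\end{defin*}

The simplest local question concerns one vertex. The following is Conjecture~13.2
of~\cite{DK2}, in the form given in~\cite{HSZ}.

\begin{conjecture}[DeMarco and Kahn]\label{conj:DK}
If $p\gg\log n/n$, then w.h.p.\ every maximum cut of $G(n,p)$ splits the
neighborhood of every vertex into parts of size $(1/2+o(1))np$.
\end{conjecture}

The best earlier result is due to Hoshen, Samotij and Zhukovskii. It is the case
$k=1$ of \cite[Theorem~1.2]{HSZ}, and we shall use it when $np>\log^3n$.

\begin{thm}[\cite{HSZ}]\label{thm:HSZ}
Let $r\ge2$ and $\eps>0$. If $p\gg\log^2n/n$, then w.h.p.\ every maximum $r$-cut
of $G(n,p)$ splits the neighborhood of every vertex into parts of size
$(1/r\pm\eps)np$.
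\end{thm}

Their proof needs the cuts of deficit $O(\log n)$ to agree on almost all
vertices, and they show that this fails for $1\ll np\ll\log^2n$. They expected
Theorem~\ref{thm:HSZ} to hold for $p\gg\log n/n$ all the same, and left this
open. Our main result settles the problem and gives the sharp constants. For
$1-1/r<\beta\le1$ let
\[
\lambda=\Big(\frac{r-1}{r\beta}\Big)^{\beta}
        \Big(\frac1{r(1-\beta)}\Big)^{1-\beta}
\qquad\text{and}\qquad \kappa=\frac1{1-\lambda},
\]
where the second factor of $\lambda$ is $1$ if $\beta=1$. Note that
$0<\lambda<1$.

\begin{thm}\label{thm:main}
For every $r\ge2$ and $1-1/r<\beta\le1$ there is a constant $K$ such that the
following hold.
\begin{enumerate}[(i)]
\item If $np\ge\kappa\log n+K\sqrt{\log n}$, then w.h.p.\ every maximum $r$-cut
of $G(n,p)$ contains fewer than $\beta\deg(v)$ of the edges at every vertex $v$.
\item If $\log n\le np\le\kappa\log n-K\sqrt{\log n}$, then w.h.p.\ some maximum
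$r$-cut of $G(n,p)$ contains at least $\beta\deg(v)$ of the edges at some
non-isolated vertex $v$.
\end{enumerate}
\end{thm}

For $\beta=1$ we have $\kappa=r$. In a maximum $r$-cut, each vertex has at least
as many neighbors in every other part as in its own, and for $p\gg\log n/n$ all
degrees are w.h.p.\ $(1+o(1))np$. So part~(i), with $\beta$ close to $1-1/r$,
extends Theorem~\ref{thm:HSZ} to all $p\gg\log n/n$. In particular, it proves
Conjecture~\ref{conj:DK}.

The method also shows how close the maximum cut is to being unique. Let
$\omega\to\infty$ arbitrarily slowly. Brightwell, Panagiotou and
Steger~\cite{BPS} proved, for the uniform random graph of density
$1/n\ll p\le1/2$, that w.h.p.\ any two maximum cuts are within distance
$\omega\sqrt{n/p}$. Hoshen, Samotij and Zhukovskii~\cite{HSZ} showed that all
maximum cuts agree outside a single set of this size. They stated the belief that
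this is optimal, that is, that w.h.p.\ any such set has $\Omega(\sqrt{n/p})$
vertices. Our next two theorems improve the bound on the distance and disprove
this prediction.

\begin{thm}\label{thm:dist}
For every $\eta>0$ there is a constant $K$ such that for $0<p\le1-\eta$ and all
integers $t\ge0$ and $1\le s\le n$, the probability that $G(n,p)$ has two cuts of
deficit at most $t$ at distance at least $s$ is at most
\[
K(t+1)\,\frac{\log^{3/2}(en/s)}{\sqrt{sp}}.
\]
In particular, if $np\ge2$, then w.h.p.\ any two maximum cuts are within distance
$\omega\log^3(np)/p$.
\end{thm}

\begin{thm}\label{thm:dense}
For every fixed $0<p<1$ there are positive constants $K$ and $c$ such that for
every $x\ge1$, with probability at least $1-Kx^{-c}$, all maximum cuts of
$G(n,p)$ induce the same partition outside some set of at most $x$ vertices.
Hence the number of maximum cuts is bounded in probability. Moreover, for large
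$n$ the maximum cut is unique with probability at least $c$.
\end{thm}

We do not know whether, for fixed $p$, the probability of uniqueness is also
bounded away from $1$; this question was raised in~\cite{HSZ}. We expect that
Theorems~\ref{thm:dist} and~\ref{thm:dense} have the following common extension
for maximum cuts.

\begin{conjecture}
If $1/n\ll p\le1/2$, then w.h.p.\ all maximum cuts of $G(n,p)$ induce the same
partition outside some set of at most $\omega/p$ vertices.
\end{conjecture}

Our method resembles that of the key lemma of Balogh, Butterfield, Hu and
Lenz~\cite[Lemma~14]{BBHL}, which is modeled on \cite[Lemma~5.1]{DK}. To show
that a partition with a local defect is not maximum, they hold back some edges at
the exceptional vertices, choose a rival partition without looking at these
edges, and then show that revealing them makes the rival win. We hold back a few
edges at one vertex at a time. Revealing them hardly changes the distribution of
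the graph, so it rarely changes the winner. It follows that few vertices are
moved by a rival of almost the same size. Adding random edges to control large
cuts is also the approach of~\cite{BPS,HSZ}, and our use of Harris' inequality
for Theorem~\ref{thm:main}(ii) follows~\cite{BPS,DK2}.

There are two new steps. For Theorem~\ref{thm:main} we run the argument
conditionally on the numbers of neighbors of a vertex $v$ in the parts, and we
admit only rivals that keep $v$ together with many vertices of its part. This
lets us change the edges at $v$ one by one, while looking only at rivals within
one edge of the winner. For Theorems~\ref{thm:dist} and~\ref{thm:dense} we run
the argument only at vertices that are cheap to move, and we show that there are
few of them. The corresponding scarcity in spin glasses is known to physicists as
the pseudogap, and our Proposition~\ref{prop:regular} follows their heuristic
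stability argument; see Palmer and Pond~\cite{PP} and the survey~\cite{MW}.
Related predictions for low-energy excitations appear in~\cite{LMW}.

Section~\ref{sec:prelim} fixes the notation and collects estimates for $G(n,p)$.
Section~\ref{sec:key} states and proves three key lemmas, and
Section~\ref{sec:proofs} deduces the theorems from them.

\section{Notations and Preliminaries}\label{sec:prelim}

From now on $G=G(n,p)$, $V=[n]$ and $d=np$. In Sections~\ref{sec:prelim}
and~\ref{sec:key} we assume $1/n\le p\le1-\eta$ for a fixed $\eta>0$. The letters
$C$ and $c$ denote positive constants that may change from line to line. They
depend only on $r$, $\beta$ and $\eta$, and on $p$ when $p$ is fixed. Logarithms
are natural, and $x_+=\max\{x,0\}$. We write $\deg(u,Y)$ for the number of
neighbors of $u$ in $Y$, and $e(X,Y)=\sum_{u\in X}\deg(u,Y)$.

In the proofs, $r$-cuts are ordered partitions $\Pi=(A_1,\dots,A_r)$. We fix a
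list of all of them and let $\Pi^*$ be the first maximum $r$-cut of $G$ on the
list. A pair of vertices is \emph{crossing} if it meets two parts of $\Pi$, and
\emph{internal} otherwise. An event is \emph{$\Pi$-increasing} if it is preserved
by adding crossing edges and by deleting internal edges. These operations never
decrease the lead of $\Pi$ over another $r$-cut, so $\{\Pi^*=\Pi\}$ is
$\Pi$-increasing. By Harris' inequality~\cite{Harris}, any two $\Pi$-increasing
events $\cE,\cE'$ satisfy $\PP[\cE\cap\cE']\ge\PP[\cE]\PP[\cE']$. We also use
Bernstein's inequality.

\begin{lem}\label{lem:bernstein}
If $S$ is a sum of independent random variables of mean zero and absolute value
at most $b$, and $S$ has variance at most $\nu$, then
$\PP[|S|\ge x]\le2\exp(-x^2/(2\nu+2bx/3))$ for every $x>0$.
\end{lem}

\begin{prop}\label{prop:typical}
There is a constant $K_0=K_0(r)$ such that, with probability at least
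$1-(er)^{-2n}$,
\begin{equation}\label{eq:typical}
\big|e(X,Y)-p|X||Y|\big|\le K_0n\big(\sqrt{p|X|}+1\big)
\qquad\text{for all }X,Y\subseteq V.
\end{equation}
If \eqref{eq:typical} holds, then any two parts of a maximum $r$-cut differ in
size by at most $4K_0rn/\sqrt d$.
\end{prop}

\begin{proof}
The variable $e(X,Y)$ is a sum of independent variables with values in $[0,2]$.
Its variance is at most $2p|X|n$, and its mean is within $n$ of $p|X||Y|$. By
Lemma~\ref{lem:bernstein}, each of the $4^n$ pairs $X,Y$ violates
\eqref{eq:typical} with probability at most $2e^{-cK_0n}$. This gives the first
statement.

Let $A$ be a largest part of a maximum $r$-cut and $B$ another part. No vertex of
$A$ gains by moving to $B$, so $e(A,A)\le e(A,B)$. By \eqref{eq:typical} we get
$p|A|(|A|-|B|)\le4K_0n\sqrt d$, and $p|A|\ge d/r$.
\end{proof}

We call a graph \emph{typical} if it satisfies \eqref{eq:typical}, and an $r$-cut
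\emph{balanced} if any two of its parts differ in size by at most
$4K_0rn/\sqrt d$. The next proposition measures the effect of revealing a few
more edges at one vertex.

\begin{prop}\label{prop:sprinkle}
Fix $u\in A\subseteq V$ and an integer $j\ge1$. Obtain $G^+$ from $G$ by adding
$j$ edges, chosen uniformly at random among the missing edges from $u$ to
$A\setminus\{u\}$. Let $w$ be a non-negative function on graphs, and put
$w(G^+)=0$ if fewer than $j$ such edges are missing. Then
\begin{equation}\label{eq:sprinkle}
\EE[w(G^+)]\ge\EE[(1-\theta_u)w(G)],\qquad\text{where}\quad
\theta_u=\frac{j\,(p|A|-\deg(u,A)+j)_+}{p(1-p)|A|}.
\end{equation}
If $|A|\ge n/(3r)$ and $j\le d$, then $\theta_u\le Cj$. If in addition $G$ is
typical and $M\ge1/p$, then every $X\subseteq A$ with $|X|\le M$ satisfies
\begin{equation}\label{eq:theta}
\sum_{u\in X}\theta_u\le C\big(j\sqrt{M/p}+j^2M/d\big).
\end{equation}
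\end{prop}

\begin{proof}
Let $F$ be a graph in which $u$ has $b$ neighbors in $A$. It suffices to show
that $\PP[G^+=F]\ge(1-\theta_u(F))\PP[G=F]$. If $b<j$, then $\theta_u(F)\ge1$.
Otherwise
\[
\frac{\PP[G^+=F]}{\PP[G=F]}
=\frac{\binom bj}{\binom{|A|-1-b+j}{j}}\Big(\frac{1-p}p\Big)^j
=\prod_{i=0}^{j-1}\Big(1-\frac{p|A|-(b-i)}{p(|A|-(b-i))}\Big).
\]
All factors are positive. A factor is less than $1$ only if $b-i<p|A|$, and then
its denominator is at least $p(1-p)|A|$. So each factor is at least
$1-\theta_u(F)/j$, and \eqref{eq:sprinkle} follows. The bound $\theta_u\le Cj$ is
immediate. For \eqref{eq:theta}, apply \eqref{eq:typical} to the sets
$\{u\in X:\deg(u,A)<p|A|\}$ and $A$.
\end{proof}

The constant $\kappa$ comes from the following computation for a fixed $r$-cut.

\begin{prop}\label{prop:fixed}
Let $\log n\le d\le\log^3n$ with $n$ large, and fix a balanced $r$-cut $\Pi$ and
a vertex $v$.
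\begin{enumerate}[(i)]
\item The probability that $\deg(v)\le10d$ and $v$ is in at least $\beta\deg(v)$
crossing edges is at most $\exp(-d/\kappa+C\sqrt d)$.
\item Let $m_0=\lceil\lambda d\rceil$ and $a_0=\lceil\beta m_0\rceil$. The
probability that $v$ is in exactly $a_0$ crossing and $m_0-a_0$ internal edges is
at least $\exp(-d/\kappa-C\sqrt d)$.
\end{enumerate}
\end{prop}

\begin{proof}
The numbers of crossing and internal edges at $v$ are independent binomial
variables with means $(1-1/r)d+O(\sqrt d)$ and $d/r+O(\sqrt d)$. So for
$a\le m\le10d$ they equal $a$ and $m-a$ with probability
\[
e^{O(\sqrt d)}\cdot e^{-d}\frac{d^m}{m!}\cdot\PP[\mathrm{Bin}(m,1-1/r)=a].
\]
Chernoff's bound gives $\PP[\mathrm{Bin}(m,1-1/r)\ge\beta m]\le\lambda^m$, and
$\sum_me^{-d}(\lambda d)^m/m!=e^{-d/\kappa}$. This proves (i). By Stirling's
formula, $\PP[\mathrm{Bin}(m_0,1-1/r)=a_0]\ge\lambda^{m_0}d^{-C}$ and
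$(\lambda d)^{m_0}/m_0!\ge e^{\lambda d}d^{-C}$. This proves (ii).
\end{proof}

The rest of this section is needed only for Theorems~\ref{thm:dist}
and~\ref{thm:dense}. Given a cut $\Pi=(A,B)$, let $J_{uv}$ be $1$ if $uv$ is a
crossing edge, $-1$ if it is an internal edge, and $0$ otherwise. The
\emph{margin} of $u$ is $h(u)=\sum_vJ_{uv}$. For $T\subseteq V$ put
\[
h(T)=\sum_{u\in T}h(u),\qquad J(T)=\sum_{\{u,v\}\subseteq T}J_{uv},\qquad
\sigma(T)=|T\cap A|-|T\cap B|.
\]
Moving every vertex of $T$ to the other part decreases the size of the cut by the
\emph{loss}
\[
L(T)=\sum_{u\in T,\ v\notin T}J_{uv}=h(T)-2J(T).
\]
Up to the order of its parts, every cut arises in this way from a set with
$|T|\le n/2$. If $\Pi$ is maximum, then all losses and margins are non-negative.
In that case the inequality $L(T\setminus\{u\})\ge0$ gives
\begin{equation}\label{eq:margin}
h(u)\le L(T)+2|T|\qquad\text{for every }u\in T.
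\end{equation}

Let $\ell\ge1$, and let $c_1$ be the constant of the next proposition. A set $U$
of size $m$ is \emph{$\ell$-regular} if it has both of the following properties.
\begin{enumerate}[(R1)]
\item $2J(U)+p\,\sigma(U)^2\le9m\sqrt{mp\ell}$.
\item If $\sigma(U)=0$, then some non-empty $T\subseteq U$ has
$2J(T)\ge c_1|T|\sqrt{mp/\ell}$.
\end{enumerate}
This depends only on $G[U]$ and on how $\Pi$ splits $U$. In a maximum cut we have
$h(T)\ge2J(T)$, so every $\ell$-regular set $U$ with $\sigma(U)=0$ satisfies
\begin{equation}\label{eq:gap}
\max_{u\in U}h(u)\ge c_1\sqrt{|U|p/\ell}.
\end{equation}

\begin{prop}\label{prop:regular}
There are positive constants $c_1$ and $C_1$, depending only on $\eta$, such that
for a fixed cut and a fixed set $U$ of size $m\ge C_1\ell/p$, the probability
that $U$ is not $\ell$-regular is at most $e^{-m\ell}$.
\end{prop}

\begin{proof}
For $T\subseteq U$ we have $\EE[J(T)]=p(|T|-\sigma(T)^2)/2$. Let
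$D=4m\sqrt{mp\ell}$, which is at most $pm^2$ if $C_1\ge16$. By
Lemma~\ref{lem:bernstein}, with probability at least
$1-2^{m+1}e^{-8m\ell}\ge1-e^{-2m\ell}$ we have
\begin{equation}\label{eq:D}
|J(T)-\EE[J(T)]|\le D\qquad\text{for all }T\subseteq U.
\end{equation}
The case $T=U$ gives (R1).

Now let $\sigma(U)=0$. Split $U$ into $m/2$ \emph{couples}, each with one vertex
in $A$ and one in $B$. For distinct couples $i,i'$ let $Q_{ii'}$ be the sum of
the four values $J_{uv}$ between them. These variables are independent, lie in
$\{-2,\dots,2\}$, and are non-zero with probability at least $4p(1-p)^3\ge cp$.
For a set $I$ of couples with union $T$, let
$Q(I)=\sum_{\{i,i'\}\subseteq I}Q_{ii'}$. Under \eqref{eq:D},
\begin{equation}\label{eq:Q}
J(T)\ge Q(I)\ge J(T)-m/2\ge-2D.
\end{equation}

Divide the couples into classes $I_1$ and $I_2$ of size at least $m/5$. Each
$i\in I_2$ has $Q_{ii'}\ne0$ for at least $cmp$ couples $i'\in I_1$, except with
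probability $e^{-cmp}$, and these events are independent. So at least $m/10$
couples $i\in I_2$ have this property, except with probability
$2^me^{-cm^2p}\le e^{-2m\ell}$ for large $C_1$. Fix a graph for which this and
\eqref{eq:D} hold.

We find $T$ by a random choice of the kind used for one-sided discrepancy by
Bollob\'as and Scott~\cite{BS}. Let $\gamma=c_2/\ell$ for a small constant
$c_2\le1/2$. Put each couple of $I_1$ into $S_1$ independently with probability
$\gamma$. For $i\in I_2$ let
\[
Z_i=\sum_{i'\in I_1}Q_{ii'}\big(\one[i'\in S_1]-\gamma\big),
\]
and let $P=\{i\in I_2:Z_i>0\}$. Put each couple of $P$ into $S_2$ independently
with probability $\gamma$. Expanding the sum gives
\[
\EE[Q(S_1\cup S_2)]=\gamma\sum_{i\in I_2}\EE[(Z_i)_+]+\gamma^2\,\EE[Q(I_1\cup P)].
\]
For at least $m/10$ couples $i$, the variance $\nu$ of $Z_i$ is at least
$c\gamma mp$, which is at least $1$ if $C_1$ is large in terms of $c_2$. Then
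$\EE[Z_i^4]\le3\nu^2+4\nu\le7\nu^2$, and H\"older's inequality gives
$2\EE[(Z_i)_+]=\EE|Z_i|\ge\sqrt{\nu/7}$. Let $T$ be the union of the couples in
$S_1\cup S_2$. By \eqref{eq:Q},
\[
\EE[J(T)]\ge\gamma m\sqrt{\gamma mp}\,\big(c-8\sqrt{c_2}\big),
\]
where $c$ does not depend on $c_2$. Choose $c_2$ with $8\sqrt{c_2}\le c/2$. Since
$\EE|T|\le\gamma m$, some outcome has $J(T)>(c/4)|T|\sqrt{\gamma mp}$. This $T$
is non-empty and gives (R2).
\end{proof}

\section{Key Lemmas for Theorems~\ref{thm:main}, \ref{thm:dist}
and~\ref{thm:dense}}\label{sec:key}

Fix a vertex $v$. The \emph{profile} of an $r$-cut $\Pi=(A_1,\dots,A_r)$ with
$v\in A_1$ is the vector
\[
x(\Pi)=(\deg(v,A_1),\dots,\deg(v,A_r)).
\]
Among the maximum $r$-cuts with $v\in A_1$, let $\Pi_v$ be the first one that
minimizes $\deg(v,A_1)$. No maximum $r$-cut contains more edges at $v$ than
$\Pi_v$ does. Our first lemma replaces the union bound over $r^n$ partitions by a
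factor $e^{C\sqrt d}$, and it is all we need for Theorem~\ref{thm:main}.

\begin{lem}\label{lem:key}
Let $\log n\le d\le\log^3n$ with $n$ large, and let $\cP$ be a set of vectors in
$\{0,1,\dots,\lceil10d\rceil\}^r$. Then
\[
\PP[\Pi_v\text{ is balanced and }x(\Pi_v)\in\cP]
\le e^{C\sqrt d}\max_\Pi\PP[x(\Pi)\in\cP],
\]
where the maximum is over all fixed balanced $r$-cuts with $v\in A_1$.
\end{lem}

In the other two lemmas $r=2$, and margins, losses and regularity refer to
$\Pi^*$. Let $W(k)$ be the set of vertices of margin at most $k$. Let
$\cR(s,\ell)$ be the event that every $U\subseteq W(5s)$ with $s\le|U|\le s^2$ is
$\ell$-regular.

\begin{lem}\label{lem:scale}
Let $s\ge1$ and $t\ge0$ be integers and let $\ell\ge1$. The probability that
$\cR(s,\ell)$ holds and some set $T$ has $s\le|T|\le\min\{2s,n/2\}$ and
$L(T)\le t$ is at most $C(t+1)\ell^{3/2}/\sqrt{sp}$.
\end{lem}

A union bound over all sets $U$ shows that $\cR(s,\ell)$ is likely when $\ell$
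has order $\log(en/s)$, and this will give Theorem~\ref{thm:dist}. For
Theorem~\ref{thm:dense} we need $\ell$ to be independent of $n$, so the union
bound must range only over vertices of small margin. This leads to the third
lemma. Let $\cS_k$ be the event that both of the following hold.
\begin{enumerate}[(S1)]
\item Every $T$ with $|T|\le n/2$ and $L(T)\le k$ has $|T|<k^5$.
\item $|W(k)|\le k^{30}$.
\end{enumerate}
By \eqref{eq:margin}, if (S1) holds, then each such $T$ is contained in
$W(3k^5)$.

\begin{lem}\label{lem:dense}
If $0<p<1$ is fixed and $k$ is a power of $2$, then $\PP[\cS_k]\ge1-C/k$.
\end{lem}

\subsection{Proof of Lemma~\ref{lem:key}}

In this subsection all $r$-cuts have $v$ in their first part. Give the edges at
$v$ weight $1+1/n$ and all other edges weight $1$. Rank the $r$-cuts by the total
weight of their edges, breaking ties by the fixed list. A larger $r$-cut always
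ranks above a smaller one, and $\Pi_v$ ranks highest.

Let $\delta=1/(8r^2)$. Two distinct $r$-cuts $(A_1,\dots,A_r)$ and
$(B_1,\dots,B_r)$ are \emph{rivals} if $|A_1\cap B_1|\ge\delta n$. An $r$-cut is
a \emph{winner} if it ranks above all its rivals. Thus $\Pi_v$ is a winner, and
the event that $\Pi$ is a winner is $\Pi$-increasing. Moreover,
\begin{equation}\label{eq:winners}
\text{every graph has fewer than $4r$ balanced winners.}
\end{equation}
Indeed, no two winners are rivals, so the first parts of $4r$ balanced winners
would cover at least $4r\cdot n/(2r)-\binom{4r}2\delta n>n$ vertices.

Let $k=\lceil10d\rceil$. For a balanced $\Pi$ and $0\le b\le k$, put
\[
g_\Pi(b)=\PP[\Pi\text{ is a winner}\mid x(\Pi)=(b,k,\dots,k)].
\]
The main point is that one more internal edge at $v$ does little harm to $\Pi$.

\begin{lem}\label{lem:step}
For $0\le b<k$ we have $g_\Pi(b+1)\ge(1-C/\sqrt d)\,g_\Pi(b)-C(er)^{-n}$.
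\end{lem}

\begin{proof}
Let $\Pi=(A_1,\dots,A_r)$ and $A=A_1\setminus\{v\}$. Let $\cE_0$ be the event
that $x(\Pi)=(b,k,\dots,k)$, and let $\cE$ be the event that $\cE_0$ holds and
$\Pi$ is a winner. Call $u\in A$ \emph{loose} if $\Pi$ has a rival
$\Sigma=(B_1,\dots,B_r)$ with $u\notin B_1$ whose size is at least the size of
$\Pi$ minus $1$. Let $Y$ be the number of loose vertices.

Suppose that $\cE$ holds and that we add a missing edge $vu$, where $u\in A$ is
not loose. The weights of $\Pi$ and of its rivals with $u\in B_1$ do not change.
Every other rival was smaller than $\Pi$ by at least $2$, so it is still smaller.
Hence $\Pi$ remains a winner. Adding a uniformly random missing edge from $v$ to
$A$ turns the distribution of $G$ given the profile $(b,k,\dots,k)$ into its
distribution given $(b+1,k,\dots,k)$. Therefore
\begin{equation}\label{eq:step}
g_\Pi(b+1)\ge g_\Pi(b)-\frac{\EE[Y\one_\cE]}{(|A|-b)\,\PP[\cE_0]}.
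\end{equation}

To bound $\EE[Y\one_\cE]$, fix $u\in A$ and form $G^+$ as in
Proposition~\ref{prop:sprinkle} with $j=2$. The new edges are internal and avoid
$v$, so $G^+\in\cE$ implies $G\in\cE$. Suppose that $G\in\cE$, that $u$ is loose
because of $\Sigma$, and that the maximum degree $\Delta(G)$ is at most
$\delta n/3$. Then $u$ has at least $\delta n/2$ non-neighbors in $A\cap B_1$.
With probability at least $\delta^2/5$ both new edges end there. In that case
they both cross $\Sigma$, so $\Sigma$ becomes larger than $\Pi$. By
\eqref{eq:sprinkle} with $w=\one_\cE$,
\[
\frac{\delta^2}5\,\PP[\cE,\ u\text{ is loose},\ \Delta(G)\le\delta n/3]
\le\PP[G\in\cE]-\PP[G^+\in\cE]\le\EE[\theta_u\one_\cE].
\]
We have $\PP[\Delta(G)>\delta n/3]\le n2^np^{\delta n/3}\le(er)^{-2n}$. Summing
over $u$, and using Proposition~\ref{prop:typical} and \eqref{eq:theta} with
$M=n$, we obtain
\[
\EE[Y\one_\cE]\le\frac{Cn}{\sqrt d}\,\PP[\cE]+Cn(er)^{-2n}.
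\]
Since $\PP[\cE_0]\ge p^{rk}(1-p)^n\ge e^{-n}$, the lemma follows from
\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
All sums below are over balanced $\Pi$. Applying Lemma~\ref{lem:step} $k$ times
gives
\begin{equation}\label{eq:iterate}
g_\Pi(0)\le e^{C\sqrt d}\big(g_\Pi(k)+(er)^{-n}\big).
\end{equation}
Given $\deg(v)=rk$, the neighborhood of $v$ is a uniformly random $rk$-set. So a
balanced $\Pi$ has profile $(k,\dots,k)$ with conditional probability at least
\[
\frac{(rk)!}{(k!)^r}\Big(\frac1r-\frac C{\sqrt d}\Big)^{rk}\ge e^{-C\sqrt d}.
\]
Taking the conditional expectation of the number of balanced winners and using
\eqref{eq:winners}, we get $\sum_\Pi g_\Pi(k)\le4re^{C\sqrt d}$. There are at
most $r^n$ partitions, so \eqref{eq:iterate} gives
$\sum_\Pi g_\Pi(0)\le e^{C\sqrt d}$.

Any profile $x\in\cP$ can be turned into $(0,k,\dots,k)$ by deleting the internal
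edges at $v$ and adding random crossing edges at $v$. Being a winner is
$\Pi$-increasing, so $\PP[\Pi\text{ is a winner}\mid x(\Pi)=x]\le g_\Pi(0)$. As
$\Pi_v$ is a winner, the probability in the lemma is at most
$\sum_\Pi g_\Pi(0)\,\PP[x(\Pi)\in\cP]$, which completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scale}}

Here is the plan, ignoring powers of $\ell$. A set $T$ as in the lemma has about
$s$ vertices of margin $O(\sqrt{sp})$ in each part, and $O(t+1)$ new edges at
such a vertex are likely to destroy the maximality of $\Pi^*$. By \eqref{eq:gap},
one of the parts has only $O(s)$ vertices with so small a margin.
Proposition~\ref{prop:sprinkle} will show that, on average, only a fraction
$O((t+1)/\sqrt{sp})$ of them can be this sensitive.

We may assume that $(t+1)\ell^{3/2}/\sqrt{sp}$ is less than a small constant and
that $s\le n/2$, since otherwise there is nothing to prove. In particular $s$ and
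$d$ are large. Let
\[
H=270\sqrt{sp\ell},\qquad j=\lceil80(t+1)/\eta\rceil,\qquad
M=\lceil C_2s\ell^2\rceil,
\]
where the constant $C_2\ge1$ is chosen so that $c_1\sqrt{2Mp/\ell}>3H$. Our
assumption gives
\[
t\le s,\qquad j\le H\le s,\qquad jH\le d,\qquad 1/p\le s\le M\le s^2/2.
\]
Call a part of $\Pi^*$ \emph{thin} if it has fewer than $M$ vertices in $W(3H)$.
Call a vertex $u$ \emph{fragile} if $h(u)\le H$ and there is a set $T\ni u$ with
$L(T)\le t$ such that $u$ has at least $\eta n/10$ non-neighbors in its own part
outside $T$.

\begin{lem}\label{lem:fragile}
If $G$ is typical and the event in Lemma~\ref{lem:scale} holds, then some thin
part of $\Pi^*$ contains at least $s/4$ fragile vertices.
\end{lem}

\begin{proof}
If neither part is thin, take $M$ vertices of $W(3H)$ from each. They form an
$\ell$-regular set by $\cR(s,\ell)$, contradicting \eqref{eq:gap}. So some part
$A$ is thin.

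Let $T$ be as in Lemma~\ref{lem:scale}. By \eqref{eq:margin} we have
$T\subseteq W(5s)$, so $T$ is $\ell$-regular. By (R1),
\[
h(T)+p\,\sigma(T)^2=L(T)+2J(T)+p\,\sigma(T)^2\le27s\sqrt{sp\ell}.
\]
Hence at most $s/10$ vertices of $T$ have margin greater than $H$, and
$|\sigma(T)|\le s/10$. The latter gives $0.45|T|\le|T\cap A|\le0.55|T|$. Since
$\Pi^*$ is balanced and $|T|\le n/2$, the set $Y=A\setminus T$ has at least $n/5$
vertices.

Let $X$ be the set of vertices of $T\cap A$ with fewer than $\eta|Y|/2$
non-neighbors in $Y$. Then $e(X,Y)\ge(p+\eta/2)|X||Y|$, so \eqref{eq:typical}
gives $|X|\le C\le s/10$. All vertices of $(T\cap A)\setminus X$ with margin at
most $H$ are fragile, and there are at least $0.45s-0.2s=s/4$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Fix a balanced cut $\Pi$ and one of its parts $A$. Let $\cE$ be the event that
$\Pi^*=\Pi$ and $A$ is thin. This event is $\Pi$-increasing. Let $\varphi$ be $1$
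on $(-\infty,H]$, be $0$ on $[2H,\infty)$, and be linear in between. For $u\in A$
put $w=\varphi(h(u))\one_\cE$, and form $G^+$ as in
Proposition~\ref{prop:sprinkle}. The margin of $u$ in $\Pi$ drops by $j\le H$,
and $G^+\in\cE$ implies $G\in\cE$. Hence
\[
w(G^+)\le w(G)\,\one[G^+\in\cE]+\frac jH\,\one[G\in\cE,\ h(u)\le3H].
\]
Together with \eqref{eq:sprinkle}, this gives
\begin{equation}\label{eq:weighted}
\EE\big[w(G)\,\one[G^+\notin\cE]\big]
\le\EE\big[(j/H+\theta_u)\,\one[G\in\cE,\ h(u)\le3H]\big].
\end{equation}

Suppose that $G\in\cE$ and that $u$ is fragile because of $T$. Then $w(G)=1$. The
number of new edges that leave $T$ is hypergeometric with mean at least
$j\eta/10\ge8(t+1)$, and its variance is at most its mean. By Chebyshev's
inequality it exceeds $t$ with probability at least $1/2$. When this happens, the
loss of $T$ becomes negative, so $G^+\notin\cE$. Thus the left side of
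\eqref{eq:weighted} is at least $\frac12\PP[\cE,\ u\text{ is fragile}]$.

Sum \eqref{eq:weighted} over $u$, $A$ and $\Pi$. Each graph contributes to at
most two pairs $(\Pi,A)$, and for each pair to fewer than $M$ vertices $u$. We
use \eqref{eq:theta} for typical graphs; the others contribute at most
$Cjne^{-n}\le Cj$. So the expected number of fragile vertices in thin parts,
counted only when $\Pi^*$ is balanced, is at most
\[
C\Big(\frac{jM}H+j\sqrt{\frac Mp}+\frac{j^2M}d+j\Big)
\le\frac{C(t+1)\,s\,\ell^{3/2}}{\sqrt{sp}}.
\]
The lemma follows from Lemma~\ref{lem:fragile} and Markov's inequality, since $G$
fails to be typical with probability at most $e^{-n}\le1/\sqrt{sp}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dense}}\label{sec:dense}

In this subsection $p$ is fixed, and $s$ and $k$ are powers of $2$. Write
$\cR_s=\cR(s,\log^2s)$, and let $\cR_{\ge s}$ be the event that $\cR_{s'}$ holds
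for all powers of two $s'\ge s$. The bounds below are trivial for bounded $s$ and
$k$, so we assume that these are large. We first show that regularity at large
scales leaves few vertices of small margin. We then show that this gives
regularity at the next smaller scale.

Let $\cD$ be the event that $\Pi^*$ is balanced and all degrees are within
$n^{2/3}$ of $pn$. It fails with probability at most $C/n$. On $\cD$, a vertex of
margin at most $\sqrt n$ has
\begin{equation}\label{eq:degrees}
pn/2+O(n^{2/3})\text{ neighbors and }(1-p)n/2+O(n^{2/3})
\text{ non-neighbors in each part.}
\end{equation}

We use the following double counting. Suppose that each graph in a family $\cX$
admits at least $a$ operations, each deleting exactly $j$ edges, and that each
graph in the resulting family $\cX'$ arises in at most $b$ ways. Then
\begin{equation}\label{eq:switch}
\PP[\cX]\le\frac ba\Big(\frac p{1-p}\Big)^j\,\PP[\cX'].
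\end{equation}
We always delete edges at vertices satisfying \eqref{eq:degrees}, so we note that
for $j\le n^{1/10}$,
\begin{equation}\label{eq:ratio}
\binom{(1-p)n/2+O(n^{2/3})}{j}\binom{pn/2+O(n^{2/3})}{j}^{-1}
\Big(\frac p{1-p}\Big)^j=\exp\big(O(jn^{-1/3})\big).
\end{equation}

\begin{lem}\label{lem:few}
$\PP[\cR_{\ge k}\setminus\cS_k]\le C/k$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:scale} with $t=k$ and $s=k^5,2k^5,4k^5,\dots$. The
probability that $\cR_{\ge k}$ holds and (S1) fails is at most
$\sum_sCk\log^3s/\sqrt s\le C/k$.

For (S2) we may assume $k^{30}<n$. Let $\cX$ be the family of graphs that satisfy
$\cD$, $\cR_{\ge k}$ and (S1), but not (S2). It suffices to show
$\PP[\cX]\le C/k$. Inequality \eqref{eq:gap} controls only one of the two parts,
so we shall push a vertex from the other part into that one.

Let $q=8k^5$ and $N=q^3\le512\sqrt n$, and take $G\in\cX$. By $\cR_{q^2}$ and
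\eqref{eq:gap}, some part $A$ of $\Pi^*$ has fewer than $N$ vertices in $W(q)$.
The other part $B$ then has at least $k^{30}/2$ vertices in $W(k)$. Choose
$v\in B\cap W(k)$ and delete $j=k+1$ edges from $v$ to $A\setminus W(q)$. Call
the new graph $G'$, and let $L'$ be the loss in $G'$ with respect to the old cut.

The first maximum cut $\Pi'$ of $G'$ is obtained from the old cut by moving some
set $T$ with $|T|\le n/2$. We have $L'(T)\le L'(\{v\})\le-1$, so
$L(T)\le j-1=k$. By (S1), $|T|<k^5$ and $T\subseteq W(3k^5)$. In particular $T$
avoids $A\setminus W(q)$. Since $L'(T)<0\le L(T)$, it follows that $v\in T$.

Let $W'$ be the set of vertices of margin at most $4k^5$ in $G'$ with respect to
$\Pi'$. The margin of a vertex outside $T$ has changed by at most
$j+2|T|\le3k^5$, and the new margin of a vertex of $T$ is at most
$j+2|T|\le3k^5$. Hence $W(k)\subseteq W'\subseteq W(q)$. So the part
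$A\triangle T$ of $\Pi'$ has at most $2N$ vertices in $W'$, one of which is $v$,
while the other part has more than $2N$.

Thus $G'$ alone determines the part $A\triangle T$ and at most $2N$ candidates
for $v$. The deleted edges join $v$ to some of its $(1-p)n/2+O(n^{2/3})$
non-neighbors in this part. By \eqref{eq:switch} and \eqref{eq:ratio},
$\PP[\cX]\le CN/k^{30}\le C/k$.
\end{proof}

\begin{lem}\label{lem:down}
$\PP[\cR_{\ge2s}\setminus\cR_s]\le C/s$.
\end{lem}

\begin{proof}
Let $\ell=\log^2s$. If $n\le s^{2000}$, then Proposition~\ref{prop:regular} and a
union bound over all sets and their splittings show that $\cR_s$ fails with
probability at most $\sum_{m\ge s}(2n)^me^{-m\ell}\le C/s$.

Assume now that $n>s^{2000}$. Let $k=s^4$, $k'=4k^5$ and
$\cA=\cD\cap\cS_k\cap\cS_{k'}$. By Lemma~\ref{lem:few} it suffices to show
$\PP[\cA\setminus\cR_s]\le C/s$. On $\cA$, the set $W(k')$ has at most
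$s^{700}\le\sqrt n$ vertices, and it contains every $T$ with $|T|\le n/2$ and
$L(T)\le k$.

Fix a cut $\Pi$ and a set $U$ of size $m$, where $s\le m\le s^2$. Define the
events
\begin{align*}
\cE(\Pi,U)&=\cA\cap\{\Pi^*=\Pi,\ U\subseteq W(5s)\},\\
\cE'(\Pi,U)&=\{\Pi^*=\Pi,\ U\subseteq W(k'),\ |W(k')|\le s^{700}\}.
\end{align*}
Write a graph as $(F,R)$, where $F$ consists of its edges inside $U$ and $R$ of
all its other edges. Let $\cX$ be the family of those $R$ for which
$(F,R)\in\cE(\Pi,U)$ for some $F$. For each $R\in\cX$ fix such an $F$, and let
$W$ be the set $W(k')$ of the graph $(F,R)$. For every $u\in U$, delete $m$
internal edges from $u$ to $V\setminus W$. This turns $R$ into some $R'$. We
claim that
\begin{equation}\label{eq:anyF}
(F',R')\in\cE'(\Pi,U)\qquad\text{for every graph $F'$ on $U$.}
\end{equation}

Let $|T|\le n/2$. Replacing $F$ by $F'$ lowers $L(T)$ by at most $m|T\cap U|$. If
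$T\subseteq W$, then the deletions raise $L(T)$ by exactly $m|T\cap U|$, so in
total $L(T)$ does not decrease. If $T\not\subseteq W$, then $L(T)>k\ge m^2$, so
$L(T)$ stays positive. Hence $\Pi$ is still maximum and no new maximum cut
appears, so $\Pi$ is still the first one. No margin decreases, and the margins in
$U$ become at most $5s+2m\le k'$. This proves \eqref{eq:anyF}.

Apply \eqref{eq:switch} to the edges not inside $U$, using \eqref{eq:ratio} once
for each $u\in U$. As $m^2\le n^{1/500}$, we get from \eqref{eq:anyF} that
$\PP[R\in\cX]\le2\,\PP[\cE'(\Pi,U)]$. In the random graph, $F$ and $R$ are
independent, and the regularity of $U$ with respect to $\Pi$ depends only on $F$.
By Proposition~\ref{prop:regular},
\[
\PP[\cE(\Pi,U)\text{ holds and $U$ is not $\ell$-regular}]
\le2e^{-m\ell}\,\PP[\cE'(\Pi,U)].
\]
Each graph lies in $\cE'(\Pi,U)$ for at most $s^{700m}$ pairs $(\Pi,U)$ with
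$|U|=m$. Therefore
$\PP[\cA\setminus\cR_s]\le\sum_{m\ge s}2s^{700m}e^{-m\log^2s}\le C/s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
The event $\cR_s$ always holds for $s>n$. So if $\cR_{\ge k}$ fails, there is a
largest power of two $s\ge k$ for which $\cR_s$ fails. By Lemma~\ref{lem:down}
this has probability at most $\sum_{i\ge0}C/(2^ik)=2C/k$. Now apply
Lemma~\ref{lem:few}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:dist}
and~\ref{thm:dense}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Theorem~\ref{thm:HSZ} we may assume $d\le\log^3n$. Since $d\ge\log n$,
w.h.p.\ all degrees are at most $10d$. By Proposition~\ref{prop:typical}, w.h.p.\
all maximum $r$-cuts are balanced. If some maximum $r$-cut contains at least
$\beta\deg(v)$ edges at $v$, then so does $\Pi_v$. Let $\cP$ be the set of
profiles $x$ with $\sum_ix_i\le10d$ and $x_1\le(1-\beta)\sum_ix_i$. By
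Lemma~\ref{lem:key}, Proposition~\ref{prop:fixed}(i) and a union bound over $v$,
the conclusion fails with probability at most
\[
o(1)+n\exp(-d/\kappa+C\sqrt d).
\]
This is $o(1)$ for $d\ge\kappa\log n+K\sqrt{\log n}$ if $K$ is large.

(ii) Fix a balanced $\Pi=(A_1,\dots,A_r)$, and let $a_0,m_0$ be as in
Proposition~\ref{prop:fixed}(ii). Let $Y$ count the vertices of $A_1$ that are in
at least $a_0$ crossing edges and at most $m_0-a_0$ internal edges. Such a vertex
$v$ is not isolated, and $\Pi$ contains at least $\beta\deg(v)$ of its edges.
Each vertex of $A_1$ is counted with the same probability $\rho$, and for large
$K$,
\[
\EE[Y]=\rho|A_1|\ge\frac n{2r}\exp(-d/\kappa-C\sqrt d)\to\infty.
\]
For distinct $u,v\in A_1$, conditioning on $uv\notin G$ can only increase the
probability that both are counted, and it makes the two events independent. So
this probability is at most $\rho^2/(1-p)^2$. By Chebyshev's inequality,
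$\PP[Y>0]=1-o(1)$, uniformly in $\Pi$.

Both $\{Y>0\}$ and $\{\Pi^*=\Pi\}$ are $\Pi$-increasing, so Harris' inequality
gives
\[
\PP[Y>0\text{ and }\Pi^*=\Pi]\ge(1-o(1))\,\PP[\Pi^*=\Pi].
\]
Summing over all balanced $\Pi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $s_0=\lceil s/2\rceil$ and $\ell=3\log(en/s_0)$. We may assume
$s_0p\ge\max\{C_1\ell,1\}$, since otherwise the bound exceeds $1$ for large $K$.
By Proposition~\ref{prop:regular}, the probability that some set of size at least
$s_0$ fails to be $\ell$-regular for some cut is at most
\[
\sum_{m\ge s_0}(2en/m)^me^{-m\ell}\le2e^{-s_0}\le C/\sqrt{sp}.
\]
If two cuts of deficit at most $t$ are at distance at least $s$, then one of them
is at distance at least $s_0$ from $\Pi^*$. So some $T$ has $s_0\le|T|\le n/2$
and $L(T)\le t$. Summing the bound of Lemma~\ref{lem:scale} over the scales
$s_0,2s_0,4s_0,\dots$ gives the first statement. For the second, take $t=0$ and
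$s=\lceil\omega\log^3(np)/p\rceil$; there is nothing to prove if this exceeds
$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $k$ be a power of $2$ and $k'=4k^5$. By Lemma~\ref{lem:dense}, the event
$\cS_k\cap\cS_{k'}$ has probability at least $1-C/k$. On this event, $W=W(k')$
has at most $(4k^5)^{30}$ vertices and contains every $T$ with $|T|\le n/2$ and
$L(T)=0$. So all maximum cuts induce the same partition of $V\setminus W$. Taking
$k$ of order $x^{1/150}$ proves the first statement.

For uniqueness, fix $k$ so that $\cD\cap\cS_k\cap\cS_{2k'}$ has probability at
least $1/2$ for large $n$. On this event $|W|\le|W(2k')|\le C$. So for some
$j\le C$, the family $\cX$ of graphs in this event with $|W|=j$ has probability
at least $c$. Given $G\in\cX$, delete one internal edge from each $u\in W$ to
$V\setminus W$. The loss of each $T\subseteq W$ rises by $|T|$, and no loss
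decreases. So every non-empty $T$ with $|T|\le n/2$ now has positive loss, and
the new graph $G'$ has a unique maximum cut.

No margin has decreased, and the margins in $W$ have risen by $1$. Hence $G'$ has
at most $C$ vertices of margin at most $2k'$, and they include $W$. So $G'$
leaves only a bounded number of candidates for $W$. By \eqref{eq:switch} and
\eqref{eq:ratio}, the graphs $G'$ have total probability at least $c\,\PP[\cX]$,
as required.
\end{proof}

\end{document}
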